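\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,a4wide,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Mc{\mathcal{M}}
\def\Hc{\mathcal{H}}
\def\Yc{\mathcal{Y}}
\def\eps{\varepsilon}
\def\cv{\le_{\rm c}}
\def\one{\mathbf{1}}

\title{\Large\bf Supports of extremal martingale couplings\\ and universality of martingale transport on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the supports of the extreme points of the set of martingale couplings with given marginals, a problem raised by Campi and Martini. A martingale law on $\R^d\times\R^d$ is equivalent to an extremal one if and only if it lives on an increasing union of compact sets that carry no nonzero signed measure annihilating the semi-static payoffs. A countable support belongs to some extremal coupling if and only if it has the weak exact predictable representation property, which for generic targets is a counting condition. No criterion on the support can decide whether a given coupling is extremal: we construct an edge of the set of martingale couplings all of whose points have the same countable support. We also show that the space of semi-static payoffs need not be closed under an extremal coupling. Finally, every rational polytope is the set of optimisers of a martingale transport problem on the line for one fixed forward-start payoff, and discrete martingale transport on the line has a strongly polynomial algorithm if and only if linear programming has one.
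\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

\emph{Martingale optimal transport} (MOT) computes the extreme prices of a derivative over all martingale models that fit the quoted vanilla options; see \cite{BHP} for discrete time and \cite{GHT} for continuous time.

Let $\mu,\nu$ be probability measures on $\R^d$ with finite first moments, and let $\Pi(\mu,\nu)$ be the set of their couplings $\pi(dx,dy)=\mu(dx)\pi_x(dy)$. The martingale couplings form the convex set
\[
\Pi_M(\mu,\nu):=\Big\{\pi\in\Pi(\mu,\nu):\ \int y\,\pi_x(dy)=x\ \text{ for $\mu$-a.e. }x\Big\},
\]
which is nonempty exactly when $\mu\cv\nu$ in the convex order \cite{Strassen}. For a cost $c$, the MOT problem is
\begin{equation}\label{eq:mot}
V_c(\mu,\nu):=\inf_{\pi\in\Pi_M(\mu,\nu)}\int c\,d\pi .
\end{equation}
Its dual variables are the \emph{semi-static payoffs}
\begin{equation}\label{eq:semistatic}
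\varphi(x)+h(x)\cdot(y-x)+\psi(y).
\end{equation}

This paper is about the extreme points and the faces of $\Pi_M(\mu,\nu)$. A unique optimiser of \eqref{eq:mot} is always an extreme point. The extreme points are also the models in which every integrable claim can be approximately replicated by payoffs \eqref{eq:semistatic}; see \cite{AL,CM}.

\subsection{Main contribution}

Without the martingale constraint, the description of extremal couplings goes back to Birkhoff \cite{Birkhoff}. For countably supported marginals the answer is complete: a coupling is extremal if and only if its support, viewed as a bipartite graph, has no cycle \cite{Letac,Denny,Mukerjee}. For general marginals one has the density criterion of Douglas \cite{Douglas} and Lindenstrauss \cite{Lindenstrauss}, results on supports and sets of uniqueness \cite{HW,Stepan}, and the counterexamples of Losert \cite{Losert}.

The martingale problem was taken up by Campi and Martini \cite{CM}, whose paper is the closest earlier work. For countable supports on the line they introduced the \emph{weak exact predictable representation property} (WEP): every function on the support has the form \eqref{eq:semistatic}. They gave combinatorial sufficient conditions for it, and a necessary and sufficient one when $\mu$ is finitely supported. They showed that the WEP implies extremality when finitely many points $x$ reach all atoms of $\nu$, and that the two notions agree for finite supports. Three questions were left open.
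\begin{enumerate}[(Q1)]
\item Which sets are the supports of extremal martingale couplings?
\item How are the WEP and extremality related for infinite supports \cite[Section 5.1]{CM}?
\item Acciaio, Larsson and Schachermayer \cite{ALS} found semi-static payoffs that converge in every $L^p$, $p<\infty$, to a claim that no semi-static payoff dominates. Can this happen under an extremal coupling \cite[Remark 4.7]{CM}?
\end{enumerate}

The cycle criterion also underlies the algorithms for classical transport, which is solvable in strongly polynomial time \cite{Tardos}. For MOT on the line, explicit solutions and direct algorithms are known for special costs \cite{BJ,HN,HK,BS}, while general costs are handled by linear programming \cite{GO}. One may ask whether the one-dimensional structure allows anything better.

\begin{itemize}
\item We answer (Q1) in every dimension. Theorem~\ref{thm:general} treats arbitrary marginals. Theorem~\ref{thm:countable} shows that the countable supports of extremal couplings are exactly those with the WEP, and gives the combinatorial condition that replaces acyclicity when the targets are generic.

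\item We answer (Q2) and (Q3). Extremality implies the WEP, and the converse fails: an extremal and a non-extremal coupling can share both their marginals and their countable support (Theorem~\ref{thm:edge}). The answer to (Q3) is yes (Theorem~\ref{thm:closed}).

\item We show that, on the line, the faces of $\Pi_M(\mu,\nu)$ include all polytopes (Theorem~\ref{thm:universal}). Discrete MOT on the line is therefore as hard as general linear programming (Corollary~\ref{cor:lp}). For rational polytopes one explicit cost suffices (Theorem~\ref{thm:fixed}).
\end{itemize}

\paragraph{Organization of the paper.}
Notation is set up in Section~\ref{sec:prel} and the results are stated in Section~\ref{sec:main}. We prove the characterisations in Section~\ref{sec:proof-char}, build the two counterexamples in Section~\ref{sec:proof-ex}, and prove universality in Section~\ref{sec:proof-univ}. Two standard tools are placed in Appendix~\ref{sec:appendix}.

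\subsection{Preliminaries}\label{sec:prel}

\paragraph{Martingale laws and supports.}
Let $\Mc$ be the union of all the sets $\Pi_M(\mu,\nu)$. We call $\pi\in\Mc$ \emph{extremal} if it is an extreme point of $\Pi_M(\mu,\nu)$, where $\mu,\nu$ are its own marginals. For a Borel set $S\subset\R^d\times\R^d$, let $S_X,S_Y$ be its two projections, let $S(x):=\{y:(x,y)\in S\}$, and put
\[
\Pi_M(\mu,\nu;S):=\{\pi\in\Pi_M(\mu,\nu):\pi(S)=1\}.
\]
This is a face of $\Pi_M(\mu,\nu)$, so its extreme points are extremal. As in \cite{CM}, the \emph{support} of a purely atomic measure means its set of atoms. A countable set $S$ has the \emph{WEP} if every $f:S\to\R$ agrees on $S$ with \eqref{eq:semistatic} for some functions $\varphi,h,\psi$, with no integrability required.

\paragraph{Stresses.}
Let $\Hc$ be the vector space of payoffs \eqref{eq:semistatic} with $\varphi,h,\psi$ bounded and continuous.

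\begin{definition}
A \emph{stress} is a finite signed Borel measure $\sigma$ on $\R^d\times\R^d$ such that $|\sigma|$ has a finite first moment and $\int g\,d\sigma=0$ for all $g\in\Hc$. A Borel set is \emph{free} if no nonzero stress is concentrated on it.
\end{definition}

A finitely supported $\sigma$ is a stress if and only if
\begin{equation}\label{eq:stress}
\sum_y\sigma(x,y)=0\ \text{ and }\ \sum_y\sigma(x,y)\,y=0\ \text{ for all }x,
\qquad
\sum_x\sigma(x,y)=0\ \text{ for all }y .
\end{equation}
We use the Douglas--Lindenstrauss criterion in the following form; compare \cite[Theorem 3.3]{CM}.

\begin{lemma}\label{lem:douglas}
For $\pi\in\Mc$ the following are equivalent: $\pi$ is extremal; no nonzero stress has a bounded density with respect to $\pi$; $\Hc$ is dense in $L^1(\pi)$.
\end{lemma}

\begin{proof}
If $\pi=(\pi^1+\pi^2)/2$ in $\Pi_M(\mu,\nu)$, then $\sigma:=\pi^1-\pi$ is a stress with $|\sigma|\le\pi$. Conversely, for any stress with $|\sigma|\le\pi$, both $\pi\pm\sigma$ belong to $\Pi_M(\mu,\nu)$. This gives the first equivalence. The second is the Hahn--Banach theorem.
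\end{proof}

\paragraph{Polytopes and algorithms.}
For $A=(a_{ij})\in\R^{m\times n}$ and $b\in\R^m$ we write
\[
P(A,b):=\{u\in[0,1]^n:Au=b\},\qquad N(A):=m+n+\#\{(i,j):a_{ij}\ne0\}.
\]
Every polytope is affinely isomorphic to some $P(A,b)$ (Lemma~\ref{lem:normal}). An algorithm is \emph{strongly polynomial} if its number of arithmetic operations and comparisons is polynomial in the number of input integers, and all numbers it computes have length polynomial in the input length. Rationals are given as pairs of integers.

\section{Main results}\label{sec:main}

\subsection{Supports of extremal couplings}

For general marginals, the role of the support is played by the class of null sets.

\begin{theorem}[Arbitrary marginals]\label{thm:general}
For $\pi\in\Mc$ the following are equivalent.
\begin{enumerate}[(a)]
\item Some extremal $\pi'\in\Mc$ has the same null sets as $\pi$.
\item There are free compact sets $K_1\subset K_2\subset\cdots$ with $\pi(K_k)\to1$.
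\item Every real Borel function is the $\pi$-a.s.\ limit of a sequence in $\Hc$.
\end{enumerate}
In (a), $\pi'$ can be chosen with the same mean as $\pi$.
\end{theorem}

Call a countable subset of $\R^d$ \emph{generic} if the coordinates of its points are algebraically independent over $\Q$. Lebesgue-almost every finite configuration is generic.

\begin{theorem}[Countable supports]\label{thm:countable}
Let $S$ be the support of a purely atomic element of $\Mc$. The following are equivalent.
\begin{enumerate}[(a)]
\item $S$ is the support of a purely atomic extremal element of $\Mc$.
\item Every finite subset of $S$ is free.
\item $S$ has the WEP.
\item There are $\mu,\nu$ such that $\Pi_M(\mu,\nu;S)$ consists of one coupling, whose support is $S$.
\end{enumerate}
These conditions imply that
\begin{equation}\label{eq:count}
|T|\le(d+1)(|T_X|-1)+|T_Y|\qquad\text{for every finite nonempty }T\subset S .
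\end{equation}
If $S_Y$ is generic, they are equivalent to \eqref{eq:count}.
\end{theorem}

\begin{remark}[Context and novelty]
With $d=0$, the inequalities \eqref{eq:count} say that the bipartite graph $S$ is a forest, so they are the martingale form of the cycle criterion. The fact that they govern the generic rank of the system \eqref{eq:stress} is due to Whiteley \cite{Whiteley}, who met this system in scene analysis. We include a short proof for completeness, and claim only the application to martingale couplings. Compared with \cite{CM}, the equivalence of (a)--(d) needs no finiteness assumption, and Theorem~\ref{thm:general} needs no countability.
\end{remark}

\begin{remark}[Genericity is needed]\label{rem:quad}
Take $d=1$ and define $S$ and $\sigma$ by the table
\begin{center}
\begin{tabular}{lcccc}
\toprule
$x$ & $5/2$ & $-5/2$ & $-1/2$ & $1/2$\\
\midrule
$S(x)$ & $1,2,3$ & $-3,-2,1$ & $-3,-1,2$ & $-2,-1,3$\\
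$\sigma(x,\cdot)$ & $1,-2,1$ & $-3,4,-1$ & $3,-5,2$ & $-4,5,-1$\\
\bottomrule
\end{tabular}
\end{center}
Then $\sigma$ satisfies \eqref{eq:stress}, so no coupling with support $S$ is extremal. Each target lies in exactly two of the sets $S(x)$, and any two of these sets share one target. Hence, if $T\subset S$ and $k=|T_X|\in\{1,\dots,4\}$, then $|T|-|T_Y|\le\binom k2\le 2(k-1)$, which is \eqref{eq:count}. After a small generic perturbation of the six targets, $S$ becomes the support of an extremal coupling. Thus the graph of $S$ does not decide (a), even together with the order of all the points.
\end{remark}

\subsection{Extremality and exact replication}

By Theorem~\ref{thm:countable}, the support of every purely atomic extremal coupling has the WEP. The next result shows that the WEP does not make a given coupling extremal. Recall from \cite{CM} that $S\subset\R^2$ has the \emph{2-link property} if $S_X$ can be enumerated so that each set $S(x)$ meets the union of the earlier ones in at most two points.

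\begin{theorem}[An edge with constant support]\label{thm:edge}
There are $\mu\cv\nu$ on $(0,1]$ and a countable set $S$, with the 2-link property and the WEP, such that $\Pi_M(\mu,\nu;S)$ is a nondegenerate closed segment and each of its elements has support $S$.
\end{theorem}

The two endpoints are extremal and the other points are not. So no property of the null sets characterises the extremality of a given coupling, even for fixed marginals, and the change of measure in Theorem~\ref{thm:general}(a) cannot be avoided.

\begin{remark}
For ordinary couplings with countable support, the cycle criterion rules this out. For Lebesgue marginals a related phenomenon was found in \cite{Losert}. Proposition~3.4 of \cite{CM} states that an extremal $\pi$ is the only element of $\Pi_M(\mu,\nu)$ that is absolutely continuous with respect to $\pi$. Its proof covers bounded densities, and Theorem~\ref{thm:edge} shows that this restriction is necessary.
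\end{remark}

\begin{theorem}[Non-closedness under an extremal coupling]\label{thm:closed}
There are purely atomic $\mu\cv\nu$ on $(0,2)$, an extremal $\pi\in\Pi_M(\mu,\nu)$, a function $g$ and payoffs $g_k\in\Hc$ with the following properties.
\begin{enumerate}[(i)]
\item $0\le g_k\uparrow g$ $\pi$-a.s., and $g_k\to g$ in $L^p(\pi)$ for every $p\in[1,\infty)$.
\item There are no $\varphi\in L^1(\mu)$, $\psi\in L^1(\nu)$ and $h:\R\to\R$ with $g\le\varphi(x)+h(x)(y-x)+\psi(y)$ $\pi$-a.s.
\end{enumerate}
\end{theorem}

A dilation brings both examples to mean one, the normalisation used in \cite{CM}.

\subsection{Universality on the line}

Remark~\ref{rem:quad} shows that the positions of the atoms can encode a linear dependence. In fact they can encode any linear system. In this subsection $d=1$.

\begin{theorem}[Every polytope is a face]\label{thm:universal}
If $P(A,b)\neq\emptyset$, there are $\mu\cv\nu$ on $[0,1]$, supported on $O(N(A))$ points, and a cost $c(x,y)=f(y-x)$ with values in $\{0,1\}$, such that the set of optimisers of \eqref{eq:mot} is affinely isomorphic to $P(A,b)$.
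\end{theorem}

\begin{corollary}[Equivalence with linear programming]\label{cor:lp}
Either both or neither of the following problems have a strongly polynomial algorithm.
\begin{enumerate}[(i)]
\item Given finitely supported $\mu\cv\nu$ on $\R$ with rational atoms and weights, and a cost matrix with entries in $\{0,1\}$, decide whether $V_c(\mu,\nu)=0$.
\item Given an integer matrix $A$ and an integer vector $b$, decide whether $Au=b$ has a solution $u\ge0$.
\end{enumerate}
\end{corollary}

The question for (ii) is the strongly polynomial form of Smale's ninth problem \cite{Smale}. Without the martingale constraint, (i) is a maximum flow problem.

In Theorem~\ref{thm:universal} the cost depends on the polytope. For rational polytopes it can be fixed once and for all. Put
\begin{equation}\label{eq:cstar}
c_*(x,y):=\min_{k\in D}|y-kx|,\qquad
D:=\Big\{0,\ \tfrac6{11},\tfrac9{11},\tfrac{18}{11},\ \tfrac4{13},\tfrac{20}{13},\ \tfrac4{17},\tfrac{28}{17}\Big\}.
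\end{equation}
For $x>0$ and $y\ge0$, this is a finite linear combination of forward-start calls $(y-kx)^+$.

\begin{theorem}[A universal payoff]\label{thm:fixed}
Every nonempty polytope with rational vertices is affinely isomorphic to the set of optimisers of $V_{c_*}(\mu,\nu)$, for some finitely supported $\mu\cv\nu$ on $[0,\infty)$ with rational atoms and weights.
\end{theorem}

\begin{remark}
The proofs realise flow networks with proportional splitting by martingale couplings. It is classical that such side constraints make network flows as expressive as linear programs; see Itai \cite{Itai} and Koene \cite{Koene}. De Loera and Onn \cite{DO} proved universality for three-way transportation polytopes. The new point is that two marginals on the line and the barycentre condition are enough. Theorem~\ref{thm:fixed} contrasts with the explicit solutions of \cite{HN,HK} for the forward-start straddle $|y-x|$.
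\end{remark}

\section{Proofs of Theorems \ref{thm:general} and \ref{thm:countable}: supports}\label{sec:proof-char}

The common idea is that an equivalent change of martingale law makes any countable family of hedges integrable (Lemma~\ref{lem:change}). Replication in an almost sure sense then becomes replication in $L^1$.

\subsection{Arbitrary marginals}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Condition (c) says that $\Hc$ is dense for convergence in $\pi$-probability, and it suffices to check it for bounded functions. Fix a uniformly dense sequence $(f_j)$ in $C_0(\R^d\times\R^d)$. When (c) holds, choose $g_{j,l}\in\Hc$ with $g_{j,l}\to f_j$ $\pi$-a.s.\ as $l\to\infty$.

(a)$\Rightarrow$(c). By Lemma~\ref{lem:douglas}, $\Hc$ is dense in $L^1(\pi')$. So (c) holds for $\pi'$, and it depends only on the null sets.

(c)$\Rightarrow$(a). Each $G_j:=\sup_l|g_{j,l}|$ is finite $\pi$-a.s. Lemma~\ref{lem:change} gives an equivalent $\pi'\in\Mc$, with the same mean, that integrates every $G_j$. By dominated convergence, each $f_j$ lies in the $L^1(\pi')$-closure of $\Hc$. The $f_j$ are dense in $L^1(\pi')$, so $\pi'$ is extremal by Lemma~\ref{lem:douglas}.

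(c)$\Rightarrow$(b). By Egorov's theorem and inner regularity, there are compact sets $L_{j,k}$ with $\pi(L_{j,k})\ge1-2^{-j-k}$ on which $g_{j,l}\to f_j$ uniformly. Put
\[
L_k:=\bigcap_{j\ge1}L_{j,k},\qquad K_k:=L_1\cup\dots\cup L_k .
\]
Then $\pi(K_k)\ge1-2^{-k}$, and for every $j$ the convergence is uniform on $K_k$. A stress concentrated on $K_k$ annihilates all $g_{j,l}$, hence all $f_j$, and therefore vanishes.

(b)$\Rightarrow$(c). If a bounded function $w$ satisfies $\int_{K_k}gw\,d\pi=0$ for all $g\in\Hc$, then $w\,\pi|_{K_k}$ is a stress on $K_k$, so it is zero. By the Hahn--Banach theorem, $\Hc$ is dense in $L^1(\pi|_{K_k})$. Since $\pi(K_k)\to1$, every bounded Borel function is a limit in probability of elements of $\Hc$.
\end{proof}

\subsection{Countable supports}

\begin{proof}[Proof of the equivalence of (a)--(d) in Theorem~\ref{thm:countable}]
(a)$\Rightarrow$(b). A stress on a finite subset of $S$ has a bounded density with respect to any coupling with support $S$. Apply Lemma~\ref{lem:douglas}.

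(b)$\Rightarrow$(c). Let $W$ be the space of triples of finitely supported functions $S_X\to\R$, $S_X\to\R^d$ and $S_Y\to\R$. To $(x,y)\in S$ attach the vector
\[
v_{x,y}:=\big(\one_{\{x\}},\ (y-x)\one_{\{x\}},\ \one_{\{y\}}\big)\in W .
\]
A linear relation among these vectors is a finitely supported stress, so they are linearly independent. Given $f:S\to\R$, there is thus a linear functional on $W$ that sends each $v_{x,y}$ to $f(x,y)$. Every linear functional on $W$ is the pairing with a triple of functions $(\varphi,h,\psi)$, and its value at $v_{x,y}$ is \eqref{eq:semistatic}.

(c)$\Rightarrow$(d). For each $s\in S$ write
\begin{equation}\label{eq:indicator}
\one_{\{s\}}(x,y)=\varphi_s(x)+h_s(x)\cdot(y-x)+\psi_s(y)\qquad\text{on }S .
\end{equation}
By Lemma~\ref{lem:change} there is $\pi\in\Mc$ with support $S$ whose marginals $\mu,\nu$ integrate all $\varphi_s$ and all $\psi_s$, respectively. Let $\tilde\pi\in\Pi_M(\mu,\nu;S)$. By \eqref{eq:indicator}, the term $h_s(x)\cdot(y-x)$ is $\tilde\pi$-integrable. Its integral over $\{|h_s(x)|\le k\}$ is zero for each $k$, so its full integral is zero. Hence
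\[
\tilde\pi(\{s\})=\int\varphi_s\,d\mu+\int\psi_s\,d\nu .
\]
The right-hand side does not depend on $\tilde\pi$, so $\tilde\pi=\pi$.

(d)$\Rightarrow$(a). The only point of a face is an extreme point.
\end{proof}

\subsection{The counting condition}

\begin{proof}[End of the proof of Theorem~\ref{thm:countable}]
For a finite nonempty $T\subset S$, consider the linear map
\[
\Lambda_T:\big((a_x,h_x)_{x\in T_X},(\psi_y)_{y\in T_Y}\big)\longmapsto\big(a_x+h_x\cdot y+\psi_y\big)_{(x,y)\in T},
\]
where $a_x,\psi_y\in\R$ and $h_x\in\R^d$. By \eqref{eq:stress}, the space $\Sigma_T$ of stresses on $T$ is the annihilator of its range. Therefore
\begin{equation}\label{eq:rank}
|T|=(d+1)|T_X|+|T_Y|-\dim\ker\Lambda_T+\dim\Sigma_T .
\end{equation}
The kernel contains the $(d+1)$-dimensional space of \emph{trivial} elements, given by $a_x=a$, $h_x=h$ and $\psi_y=-a-h\cdot y$. So (b) implies \eqref{eq:count}.

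Now let $S_Y$ be generic and suppose that (b) fails. Take a minimal finite $T\subset S$ that is not free. Every nonzero stress on $T$ charges all points of $T$. Hence $\dim\Sigma_T=1$, since two independent stresses could be combined to vanish at a point. We show that $\ker\Lambda_T$ contains only trivial elements. By \eqref{eq:rank}, $T$ then violates \eqref{eq:count}.

Let $\mathbb K$ be the field generated over $\Q$ by the coordinates of the points of $T_Y$. The matrix of $\Lambda_T$ has entries in $\mathbb K$, so we may compute all dimensions over $\mathbb K$. Let $\sigma\neq0$ be a stress on $T$, and let $(a,h,\psi)\in\ker\Lambda_T$, both with entries in $\mathbb K$.

By genericity, $\mathbb K$ is a field of rational functions. Fix $y_0\in T_Y$ and $k\le d$, and let $\partial$ be the partial derivative on $\mathbb K$ with respect to the $k$-th coordinate of $y_0$. Differentiating \eqref{eq:stress} gives
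\[
\sum_y\partial\sigma(x,y)=0,\qquad
\sum_y\big(\partial\sigma(x,y)\big)\,y=-\sigma(x,y_0)\,\mathbf e_k,\qquad
\sum_x\partial\sigma(x,y)=0,
\]
where $\mathbf e_k$ is the $k$-th unit vector. Writing $h_x^k$ for the $k$-th coordinate of $h_x$, we obtain
\[
0=\sum_{(x,y)\in T}\big(\partial\sigma(x,y)\big)\,(a_x+h_x\cdot y+\psi_y)=-\sum_xh_x^k\,\sigma(x,y_0).
\]
As $y_0$ was arbitrary, $(x,y)\mapsto h_x^k\sigma(x,y)$ satisfies the last condition in \eqref{eq:stress}. It satisfies the first two because $h^k_x$ does not depend on $y$. It is therefore a multiple of $\sigma$, which means that $h_x^k$ is constant on $T_X$.

This holds for each $k$, so after subtracting a trivial element we may assume $h=0$. Then $a_x=-\psi_y$ on $T$, and $a_x\sigma(x,y)=-\psi_y\sigma(x,y)$ again satisfies \eqref{eq:stress}. So $a_x$ is constant, and $(a,0,\psi)$ is trivial.
\end{proof}

\section{Proofs of Theorems \ref{thm:edge} and \ref{thm:closed}: counterexamples}\label{sec:proof-ex}

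From now on $d=1$. We first describe a way to turn linear equations into martingale couplings. It is used again in Section~\ref{sec:proof-univ}.

\subsection{Couplings with three-point kernels}

A \emph{three-point measure} is a nonzero signed measure $\rho$ on $\R$, with mass zero and first moment zero, carried by three points $y^-<y^0<y^+$. These points determine $\rho$ up to a scalar, and its three weights are nonzero with alternating signs. The positive and negative parts $\rho^+,\rho^-$ have the same mass. Both have barycentre $y^0$, because one of them is a multiple of $\delta_{y^0}$.

Let $(\rho_e)_{e\in E}$ be a finite or countable family of three-point measures, with atoms $y_e^-<y_e^0<y_e^+$ in a bounded set. Let $x_e\in[y_e^0,y_e^+)$ be pairwise distinct. Define
\begin{equation}\label{eq:kappa}
\kappa_e:=\rho_e^-+w_e\,\delta_{y_e^+},\qquad w_e:=\rho_e^-(\R)\,\frac{x_e-y_e^0}{y_e^+-x_e}\ge0 .
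\end{equation}
The extra mass $w_e$ moves the barycentre from $y^0_e$ to $x_e$. Such one-sided corrections are familiar from the stability theory of (super)martingale couplings \cite{BJMP,DGN}. Assume that $Z:=\sum_e\kappa_e(\R)<\infty$, and set
\begin{equation}\label{eq:muS}
\mu:=\frac1Z\sum_e\kappa_e(\R)\,\delta_{x_e},\qquad
S:=\bigcup_e\{x_e\}\times\{y_e^-,y_e^0,y_e^+\}.
\end{equation}

\begin{lemma}\label{lem:rows}
The map
\[
t\longmapsto\pi^t:=\frac1Z\sum_e\delta_{x_e}\otimes(\kappa_e+t_e\rho_e)
\]
is an affine bijection from $[0,1]^E$ onto the set of elements of $\Mc$ that have first marginal $\mu$ and are concentrated on $S$. If $t\in(0,1)^E$, the support of $\pi^t$ is $S$. For a signed measure $\beta$, the second marginal of $\pi^t$ equals
\begin{equation}\label{eq:nu}
\nu:=\frac1Z\Big(\sum_e\kappa_e+\beta\Big)
\end{equation}
if and only if
\begin{equation}\label{eq:system}
\sum_et_e\rho_e=\beta .
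\end{equation}
\end{lemma}

\begin{proof}
The measure $\kappa_e$ has barycentre $x_e$. The signed measures on $\{y_e^-,y_e^0,y_e^+\}$ with the same mass and first moment as $\kappa_e$ are
\[
\kappa_e+t_e\rho_e=(1-t_e)\rho_e^-+t_e\rho_e^++w_e\delta_{y_e^+},\qquad t_e\in\R .
\]
Their weights at $y_e^-$ and $y_e^0$ are positive multiples of $t_e$ and $1-t_e$, in some order. So such a measure is nonnegative exactly when $t_e\in[0,1]$, and it charges all three points when $t_e\in(0,1)$. The last assertion follows by summing over $e$. The sums converge in total variation, since $|\rho_e|(\R)\le2\kappa_e(\R)$.
\end{proof}

\subsection{An edge with constant support}

We need a summable relation among three-point measures that admit no finite relation.

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
For $j\ge0$ put $y_j:=2^{-j}$ and
\[
\alpha_j:=\delta_{y_j}-3\delta_{y_{j+1}}+2\delta_{y_{j+2}} .
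\]
Each $\alpha_j$ is a three-point measure. Let $E:=\{*,0,1,2,\dots\}$, and define $\rho_*:=-3\alpha_0$ and
\[
\rho_j:=3\big(-\tfrac23\big)^j\alpha_j-3\big(-\tfrac23\big)^{j+1}\alpha_{j+1}
=\big(-\tfrac23\big)^j\big(3\delta_{y_j}-7\delta_{y_{j+1}}+4\delta_{y_{j+3}}\big).
\]
The first expression telescopes, so $\sum_{e\in E}\rho_e=0$, with absolute convergence in total variation.

We claim that, for bounded $s\in\R^E$,
\begin{equation}\label{eq:kernel}
\sum_es_e\rho_e=0\quad\Longleftrightarrow\quad s\text{ is constant}.
\end{equation}
Only the forward implication remains. Subtracting a constant, we may assume $s_*=0$. The point $y_j$ is charged by $\rho_j$ and by no $\rho_i$ with $i>j$. Evaluating at $y_0,y_1,\dots$ in turn gives $s_j=0$ for all $j$.

Take $x_*:=3/4$ and $x_j:=y_{j+1}$. These points are distinct and lie in the required intervals. Moreover $w_j=0$ and $\kappa_j(\R)=7(2/3)^j$, so $Z<\infty$. Define $\mu$ and $S$ by \eqref{eq:muS}. Choose $t\in(0,\frac12)^E$ with
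\[
\inf_et_e=0,\qquad\sup_et_e=\tfrac12,
\]
and let $\nu$ be the second marginal of $\pi^t$. For a real $\theta$, we have $t+\theta\one\in[0,1]^E$ exactly when $0\le\theta\le\frac12$. By Lemma~\ref{lem:rows} and \eqref{eq:kernel},
\[
\Pi_M(\mu,\nu;S)=\big\{\pi^{t+\theta\one}:0\le\theta\le\tfrac12\big\}.
\]
For each such $\theta$, the endpoints included, all $t_e+\theta$ lie in $(0,1)$. So every point of this segment has support $S$.

The endpoints are extremal, so $S$ has the WEP by Theorem~\ref{thm:countable}. In the enumeration $x_*,x_0,x_1,\dots$, the point $y_{j+3}\in S(x_j)$ has not appeared before. This gives the 2-link property.
\end{proof}

\subsection{Non-closedness}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
As in \cite{ALS}, we paste together countably many finite models. For $i\ge1$ let $s_i:=4^{-i}$, so that the intervals $I_i:=[2s_i,6s_i]$ are disjoint. For $\theta=(\theta_i)_{i\ge1}$ with entries in $[0,1]$, define
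\[
\gamma^\theta:=\sum_{i\ge1}2^{-i-1}\Big[\delta_{3s_i}\otimes\Big(\frac{3-\theta_i}4\delta_{2s_i}+\frac{\theta_i}2\delta_{4s_i}+\frac{1-\theta_i}4\delta_{6s_i}\Big)+\delta_{4s_i}\otimes\delta_{4s_i}\Big].
\]
These are martingale laws with a common first marginal $\mu$. Let $\pi$ correspond to $\theta_i=2^{-i^2}$, with second marginal $\nu$ and support $S$. Every element of $\Pi_M(\mu,\nu;S)$ has the form $\gamma^\theta$, and $\nu(\{6s_i\})$ determines $\theta_i$. So $\pi$ is extremal.

Put $e_i:=(3s_i,4s_i)$ and
\[
g_k:=\sum_{i\le k}2^i\one_{\{e_i\}},\qquad g:=\sum_{i\ge1}2^i\one_{\{e_i\}} .
\]
On $S$ we have $\one_{\{e_i\}}(x,y)=\one_{\{4s_i\}}(y)-\one_{\{4s_i\}}(x)$, and $4s_i$ is isolated in $S_X\cup S_Y$. Hence $g_k$ agrees on $S$ with an element of $\Hc$. Since
\[
\int g^p\,d\pi=\sum_i2^{ip-i-2-i^2}<\infty,
\]
property (i) follows by dominated convergence.

Let $\tilde\pi$ correspond to $\theta_i=\frac12$ for all $i$. It has support $S$, and a comparison of the weights at $2s_i$, $4s_i$ and $6s_i$ shows that its second marginal is at most $2\nu$. Suppose the inequality in (ii) holds, and integrate it against the restriction of $\tilde\pi$ to $\bigcup_{i\le k}I_i\times I_i$. This is a finite sum, in which the term with $h$ vanishes. As $\tilde\pi(\{e_i\})=2^{-i-3}$, we get
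\[
\frac k8\le\|\varphi\|_{L^1(\mu)}+2\|\psi\|_{L^1(\nu)}\qquad\text{for all }k,
\]
which is impossible.
\end{proof}

\section{Proofs of Theorems \ref{thm:universal} and \ref{thm:fixed}: universality}\label{sec:proof-univ}

By Lemma~\ref{lem:rows}, it is enough to write a given linear system in the form \eqref{eq:system}. For $z>0$, which we call a \emph{node}, put
\[
\eps(z):=z\,(\delta_{1/z}-\delta_0).
\]
These measures are linearly independent, and each has mass zero and first moment one. So a finite combination $\sum_z\lambda_z\eps(z)$ with $\sum_z\lambda_z=0$ has mass zero and first moment zero, and its weight at the origin is $-\sum_z\lambda_zz$. This yields two kinds of three-point measures, where the nodes are distinct and $a,a'>0$.
\begin{center}
\begin{tabular}{llll}
\toprule
name & measure & condition & atoms\\
\midrule
wire & $a\,\eps(z')-a\,\eps(z)$ & none & $0,\ 1/z,\ 1/z'$\\
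splitter & $a\,\eps(z')+a'\eps(z'')-(a+a')\eps(z)$ & $az'+a'z''=(a+a')z$ & $1/z,\ 1/z',\ 1/z''$\\
\bottomrule
\end{tabular}
\end{center}
A wire carries a flow from $z$ to $z'$, and a splitter divides a flow in a fixed proportion. Comparing the coefficients of $\eps(z)$ in \eqref{eq:system} gives the balance of flow at the node $z$.

\subsection{A reduction of linear size}

\begin{proof}[Proof of Theorem~\ref{thm:universal}]
By Lemma~\ref{lem:normal}(ii), we may assume that $A$ has nonnegative entries and no zero column.

\emph{Step 1: the network.} The node $1$ is a source, and the node $1+i$ stands for the $i$-th equation. Fix a column $j$. Let $a_1,\dots,a_k$ be its nonzero entries, lying in rows $i_1,\dots,i_k$, and put $s_l:=a_l+\dots+a_k$. For $1\le l<k$ take an integer $r_l\ge m+2$ not used before, and set
\[
q_l:=r_l-\frac{s_{l+1}}{2s_l},\qquad p_l:=r_l+\frac{a_l}{2s_l},\qquad p_0:=1 .
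\]
Then $r_l-\frac12<q_l<r_l<p_l<r_l+\frac12$, so all these nodes are distinct, also across columns. Moreover $a_lq_l+s_{l+1}p_l=s_lr_l$. Attach to column $j$, for each $1\le l<k$, the wire, splitter and wire
\[
s_l\big(\eps(r_l)-\eps(p_{l-1})\big),\qquad
a_l\eps(q_l)+s_{l+1}\eps(p_l)-s_l\eps(r_l),\qquad
a_l\big(\eps(1+i_l)-\eps(q_l)\big),
\]
together with the final wire $a_k\big(\eps(1+i_k)-\eps(p_{k-1})\big)$. The sum of these $3k-2$ measures is
\[
\sum_ia_{ij}\big(\eps(1+i)-\eps(1)\big).
\]
Let $(\rho_e)_{e\in E}$, with $E=\{1,\dots,|E|\}$, list the measures of all columns, and put
\[
\beta:=\sum_ib_i\big(\eps(1+i)-\eps(1)\big).
\]

\emph{Step 2: the solutions of \eqref{eq:system}.} Each node $q_l,r_l,p_l$ with $1\le l<k$ occurs in exactly two of the measures, with opposite coefficients, and does not occur in $\beta$. The balance at such a node says that the two corresponding parameters $t_e$ are equal. These nodes connect all the measures of column $j$, so the balances say that the parameters of that column have a common value $u_j$. The balance at $1+i$ then reads $(Au)_i=b_i$, and the balance at $1$ follows by summing these equations. Hence the solutions $t\in[0,1]^E$ of \eqref{eq:system} are in affine bijection with $P(A,b)$.

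\emph{Step 3: marginals and cost.} Let $\Yc\subset[0,1]$ consist of $0$ and the reciprocals of all nodes. Let $\eta$ be the least distance between two distinct elements of $\Yc-\Yc$, and set
\[
x_e:=y_e^0+\frac{\eta\,e}{|E|+1}.
\]
Since $y_e^+-y_e^0\ge\eta$, we have $x_e\in(y_e^0,y_e^+)$. Suppose that $y-x_e=y'-x_{e'}$ with $y,y'\in\Yc$. Then $y-y_e^0$ and $y'-y^0_{e'}$ differ by less than $\eta$, so they coincide, whence $e=e'$ and $y=y'$. In particular the $x_e$ are distinct.

Define $\mu,S,\nu$ by \eqref{eq:muS} and \eqref{eq:nu}. They involve $O(N(A))$ points. Since $P(A,b)\ne\emptyset$, Lemma~\ref{lem:rows} shows that $\nu$ is a probability measure, that $\mu\cv\nu$, and that $\Pi_M(\mu,\nu;S)$ is affinely isomorphic to $P(A,b)$. Let $f$ equal $0$ on $\{y-x:(x,y)\in S\}$ and $1$ elsewhere. By the injectivity just proved, $f(y-x)=\one_{S^c}(x,y)$ on $S_X\times\Yc$. So the optimal value is zero, and the set of optimisers is $\Pi_M(\mu,\nu;S)$.
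\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lp}]
Problem (i) asks for a nonnegative solution of a linear system, with one unknown for each cell of cost zero. After clearing denominators it is an instance of (ii).

Conversely, let $A,b$ be integral, let $A_j$ be the columns of $A$, and put
\[
\Delta:=(1+\|b\|_1)\prod_j(1+\|A_j\|_1).
\]
If $Au=b$, $u\ge0$ is solvable, it has a basic solution. By Cramer's rule and Hadamard's inequality, the entries of that solution are at most $\Delta$. So we have to decide whether $P(\Delta A,b)\neq\emptyset$.

The construction above can be run whether or not this polytope is empty. It takes polynomially many operations. Each number it produces is given by a rational formula of polynomial size in the input, and so has polynomial length. The output consists of $\mu$, $S$ and a signed measure $\nu$ with the same mass and first moment as $\mu$.

We test whether $\nu\ge0$ and whether $\mu\cv\nu$. For the second test it suffices to check $\int(k-x)^+\mu(dx)\le\int(k-y)^+\nu(dy)$ at the atoms $k$ of $\mu$ and $\nu$. If a test fails, the polytope is empty by Lemma~\ref{lem:rows} and Step~2. Otherwise, for the same reason, it is nonempty exactly when $V_c(\mu,\nu)=0$ for $c=\one_{S^c}$.
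\end{proof}

\subsection{A fixed payoff}

We now use only one shape of splitter and two shapes of wire, up to dilation. Unique factorisation keeps the different parts of the network apart.

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
By Lemma~\ref{lem:normal}, we may take the polytope to be
\[
P=\Big\{u\in[0,1]^n:\ \sum_ju_j=s,\ Au=b\Big\},
\]
with $A\in\{0,1\}^{m\times n}$, $m\ge1$, and $s,b$ rational.

\emph{Step 1: the network.} For $1\le j\le n$ introduce the nodes
\[
p_{ij}:=2\big(\tfrac32\big)^i5^j\quad(0\le i\le m),\qquad
q_{ij}:=\big(\tfrac32\big)^{i-1}5^j,\quad q_{ij}^\pm:=7^{\pm1}q_{ij}\quad(1\le i\le m).
\]
They are distinct. Indeed, the exponents of $2$ and $3$ add up to $1$ for the nodes $p_{ij}$ and to $0$ for the others. Within each group, the exponents of $3$, $5$ and $7$ identify the node. Note that $p_{i-1,j}=2q_{ij}$ and $p_{ij}=3q_{ij}$.

We call each of the sequences $(p_{0j})_j$, $(p_{mj})_j$, $(q^+_{ij})_j$ and $(q^-_{ij})_j$ a \emph{line}. Along a line $(z_1,\dots,z_n)$ we have $z_{j+1}=5z_j$. The family $(\rho_e)$ consists of the following measures.
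\begin{itemize}
\item For $1\le i\le m$ and $1\le j\le n$, the splitter $2^{-i}\big(\eps(p_{ij})+\eps(q_{ij})-2\eps(p_{i-1,j})\big)$.
\item For the same $i,j$, the wire $2^{-i}\big(\eps(q_{ij}^\pm)-\eps(q_{ij})\big)$, with the sign $+$ if $a_{ij}=1$ and $-$ if $a_{ij}=0$.
\item For each line and each $j<n$, the wire $n\big(\eps(z_{j+1})-\eps(z_j)\big)$. On the line $(p_{0j})_j$ we take its negative instead.
\end{itemize}
Put
\[
\beta:=-s\,\eps(p_{0n})+2^{-m}s\,\eps(p_{mn})+\sum_{i=1}^m2^{-i}\big(b_i\,\eps(q_{in}^+)+(s-b_i)\,\eps(q_{in}^-)\big).
\]

\emph{Step 2: the solutions of \eqref{eq:system}.} Consider the balances at the nodes $q_{ij}$, and at the nodes $p_{ij}$ with $0<i<m$. They say that all measures of the first two kinds with index $j$ have a common parameter $u_j\in[0,1]$.

These measures contribute a coefficient $f_j$ at the $j$-th node of a line, or $-f_j$ on the line $(p_{0j})_j$. For the four kinds of line, in the order listed above,
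\[
f_j=u_j,\qquad f_j=2^{-m}u_j,\qquad f_j=2^{-i}a_{ij}u_j,\qquad f_j=2^{-i}(1-a_{ij})u_j .
\]
The balances at $z_1,\dots,z_{n-1}$ fix the parameter of the $j$-th wire of the line as $(f_1+\dots+f_j)/n$, which lies in $[0,1]$. The balance at $z_n$ prescribes $f_1+\dots+f_n$. Taken over all lines, these last conditions are $\sum_ju_j=s$ and $Au=b$. So the solutions $t\in[0,1]^E$ of \eqref{eq:system} are in affine bijection with $P$.

\emph{Step 3: the marginals.} Choose $x_e$ according to the nodes of $\rho_e$, as follows.
\begin{center}
\begin{tabular}{lll}
\toprule
nodes of $\rho_e$ & $x_e$ & atoms of $\rho_e$ divided by $x_e$\\
\midrule
$z,\ 2z,\ 3z$ & $11/(18z)$ & $6/11,\ 9/11,\ 18/11$\\
$z,\ 5z$ & $13/(20z)$ & $0,\ 4/13,\ 20/13$\\
$z,\ 7z$ & $17/(28z)$ & $0,\ 4/17,\ 28/17$\\
\bottomrule
\end{tabular}
\end{center}
In each case $y_e^0<x_e<y_e^+$. The nodes involve only the primes $2,3,5,7$. Hence $x_e$ determines the row of the table, then $z$, and then $e$. So the $x_e$ are distinct. Define $\mu,S,\nu$ by \eqref{eq:muS} and \eqref{eq:nu}. All data are rational. By Lemma~\ref{lem:rows}, $\mu\cv\nu$ and $\Pi_M(\mu,\nu;S)$ is affinely isomorphic to $P$.

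\emph{Step 4: the optimisers.} The cost $c_*$ is nonnegative and vanishes on $S$. So $V_{c_*}(\mu,\nu)=0$, and every element of $\Pi_M(\mu,\nu;S)$ is optimal.

Conversely, let $\pi$ be optimal, so that it is concentrated on $\{c_*=0\}$. If $k\in D\setminus\{0\}$ does not appear in the row of the table belonging to $e$, then $kx_e$ involves one of the primes $11,13,17$, and is not an atom of $\nu$. The only points outside $S$ that $\pi$ could charge are thus the points $(x_e,0)$ with $\rho_e$ a splitter.

For each $e$, the signed measure $Z\pi(\{x_e\}\times\cdot)-\kappa_e$ has mass zero and first moment zero. For a wire, it equals $t_e\rho_e$ for some real $t_e$. For the splitter with indices $i,j$, it is carried by four points, and so it equals
\[
t_e\rho_e+r_{ij}\big(\eps(q_{ij})-\eps(p_{ij})\big)
\]
for some real $t_e,r_{ij}$. Its weight at the origin is $2q_{ij}r_{ij}=Z\pi(\{(x_e,0)\})$, so $r_{ij}\ge0$. Summing over $e$ gives
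\begin{equation}\label{eq:leak}
\sum_et_e\rho_e+\sum_{i,j}r_{ij}\big(\eps(q_{ij})-\eps(p_{ij})\big)=\beta .
\end{equation}
Let $L$ be the linear functional with $L(\eps(p_{ij}))=2^i$, and $L(\eps(z))=0$ at all other nodes. It vanishes on every $\rho_e$, and $L(\beta)=-s+s=0$. Applying it to \eqref{eq:leak} gives $\sum_{i,j}2^ir_{ij}=0$. Hence all $r_{ij}$ vanish and $\pi(S)=1$. The set of optimisers is therefore $\Pi_M(\mu,\nu;S)$.
\end{proof}

\appendix
\section{Appendix}\label{sec:appendix}

\subsection{Equivalent martingale laws}

\begin{theorem}[Dalang--Morton--Willinger \cite{DMW}]\label{thm:dmw}
Let $(M_t)_{t=0}^T$ be an adapted $\R^d$-valued process on a filtered probability space with measure $\mathbb P$. If $M$ is a martingale under some probability measure equivalent to $\mathbb P$, then it is a martingale under an equivalent probability measure whose density with respect to $\mathbb P$ is bounded.
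\end{theorem}

\begin{lemma}\label{lem:change}
Let $\pi\in\Mc$, and let $G_1,G_2,\dots$ be Borel functions that are finite $\pi$-a.s. There is $\pi'\in\Mc$, equivalent to $\pi$ and with the same mean, under which every $G_j$ is integrable.
\end{lemma}

\begin{proof}
Choose $\lambda_j>0$ with $\pi(\lambda_j|G_j|>2^{-j})\le2^{-j}$. By the Borel--Cantelli lemma, $G:=1+\sum_j\lambda_j|G_j|$ is finite $\pi$-a.s. Let $\mathbb P$ be the probability measure proportional to $G^{-1}\pi$. The process $M_0:=\int x\,d\pi$, $M_1:=x$, $M_2:=y$ is a $\pi$-martingale in its own filtration. Theorem~\ref{thm:dmw} gives an equivalent martingale measure $\pi'$ with bounded density with respect to $\mathbb P$. Then $\int G\,d\pi'<\infty$.
\end{proof}

\subsection{Normal forms of polytopes}

\begin{lemma}\label{lem:normal}
\begin{enumerate}[(i)]
\item Every nonempty polytope is affinely isomorphic to some $P(A,b)$, with rational $A,b$ if its vertices are rational.
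\item From $(A,b)$ one can compute, in strongly polynomial time, a pair $(A',b')$ such that $P(A',b')$ is affinely isomorphic to $P(A,b)$, the matrix $A'$ is nonnegative without zero columns, and $N(A')=O(N(A))$.
\item If $A,b$ are rational, then $P(A,b)$ is affinely isomorphic to some $P(A',b')$ on which the sum of the coordinates is a constant integer, where $b'$ is rational and $A'$ has entries in $\{0,1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Describe the polytope by finitely many inequalities, and send each point to its vector of slacks. This affine map is injective because the polytope is bounded. The image is the intersection of an affine subspace with the nonnegative orthant. It is bounded, so a rational dilation places it in the unit cube.

(ii) For each $j$, add a variable $\bar u_j$ and the equation $u_j+\bar u_j=1$. Replace each term $a_{ij}u_j$ with $a_{ij}<0$ by $|a_{ij}|\bar u_j+a_{ij}$, and move the constant to the right-hand side.

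(iii) Assume that $A$ is integral, and take $l_0$ with $2^{l_0}>\max|a_{ij}|$. Put $u_{j,0}:=u_j$. For $1\le l\le l_0$, add variables $u_{j,l},u'_{j,l}$ with $u_{j,l}=u'_{j,l}$ and $u_{j,l}+u'_{j,l}=u_{j,l-1}$. Thus $u_{j,l}=2^{-l}u_j$. Divide the original equations by $2^{l_0}$ and expand each $|a_{ij}|$ in binary. All coefficients now lie in $\{0,\pm1\}$. The step in (ii) brings them into $\{0,1\}$, and makes the sum of all variables equal to half their number.
\end{proof}

\end{document}
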